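\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ub}{\overline{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Mixing length models at high Reynolds number]
{The inviscid limit and the logarithmic friction law for mixing length models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time-dependent Navier--Stokes equations with no-slip walls and Prandtl's eddy viscosity, the mixing length being proportional to the distance from the wall up to a height $\delta$. In any smooth bounded domain in dimension $2$ or $3$, we prove that weak solutions converge in the energy norm to the classical Euler solution whenever the mixing length tends to zero and $\delta/\nu\to\infty$, however slowly. No condition of Kato type is imposed. For Prandtl's model between sliding walls, we prove that the mean dissipation of every weak solution is of order $(\log\mathrm{Re})^{-2}$. In two dimensions we obtain the Prandtl--von K\'arm\'an law with its exact constant, for every value $\kappa\ge0.4$ of the von K\'arm\'an constant.
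\end{abstract}

\maketitle

\noindent Two questions about flow along a no-slip wall have long been open. One is whether viscous flows converge to the smooth Euler flow as the viscosity $\nu$ vanishes. Kato \cite{Kato} showed that they do exactly when the dissipation vanishes in a layer of width $\nu$. The other concerns the friction on the wall. Prandtl \cite{Prandtl} and von K\'arm\'an \cite{Karman} introduced the mixing length theory that predicts a friction coefficient of order $(\log \mathrm{Re})^{-2}$, whereas the rigorous bound of Doering and Constantin \cite{DC} is a constant.

Both questions can be asked of the equations that are solved in practice, in which a mixing length stress is added to the viscous one. The logarithmic law is then an elementary computation for steady parallel flow. For general solutions, however, the resolved motion also carries momentum to the wall, and the bounds we know of \cite{Layton,Pakzad,KLS} are at best of the order found in \cite{DC}. Nor do we know of an unconditional inviscid limit for these equations.

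We answer both questions for mixing length models. Theorem~\ref{T:limit} gives the inviscid limit, Theorem~\ref{T:order} gives the logarithmic law up to a constant factor, and Theorem~\ref{T:exact} identifies the constant in two dimensions. The eddy viscosity is essential to the proofs, and we do not settle either question for the Navier--Stokes equations themselves.

\section{Introduction}\label{S:intro}

Let $\Omega\subset\R^d$, $d=2$ or $3$, be a bounded domain with smooth boundary $\Gamma$. Write $\rho$ for the distance to $\Gamma$, $\pi(x)$ for the point of $\Gamma$ nearest to $x$, and $n=\nabla\rho$. Fix $\delta_\Omega>0$ so small that $(\pi,\rho)$ are smooth coordinates on $\{\rho\le\delta_\Omega\}$ and $\{\rho>\delta_\Omega\}$ is connected. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\Omega)$. The spaces $H$ and $V$ are the closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence-free fields.

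Let $S=S(u)=\nabla u+(\nabla u)^T$. Symmetric matrices are given the norm $|A|^2=\frac12A:A$, so that $|S|=|U'|$ for a parallel flow $U(x_d)e_1$. The mixing length equations are
\[
(ML)\qquad
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+\dv(\ell^2|S|S),\quad \dv u=0&\text{in }\Omega,\\
u=0\text{ on }\Gamma,\qquad u(0)=u^0\in H.
\end{cases}
\]

Fix constants $0<\kappa_0\le\kappa$ and $K\ge1$. Given $\nu<\delta\le\delta_\Omega$, set
\[
L=\log(\delta/\nu),\qquad a=K\nu L .
\]
We assume that the mixing length $\ell=\ell(x)$ is measurable and satisfies
\begin{equation}\label{e:ell}
0\le\ell\le\kappa\rho\ \text{ in }\Omega,\qquad
\ell\ge\kappa_0\min(\rho,\delta)\ \text{ where }\rho\ge a .
\end{equation}
This covers Prandtl's choice $\ell=\kappa\rho$. It also covers Smagorinsky's model \cite{Smag} with the length reduced near the wall, either as $\kappa\min(\rho,\delta)$ or as in \cite{MT}. The region $\rho<a$ is the viscous sublayer. No lower bound is required there, so damping of van Driest's type \cite{vD} is allowed.

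A \emph{weak solution} of $(ML)$ consists of a field $u\in C_w([0,T];H)\cap L^2(0,T;V)$ and a symmetric matrix field $\Sigma$ with the following two properties. First,
\begin{equation}\label{e:weak}
(u,v)\Big|_0^t=\int_0^t\Big[(u,\partial_tv)+(u\otimes u-\nu\nabla u-\ell^2\Sigma,\nabla v)\Big]
\end{equation}
for all divergence-free $v\in C^1([0,T]\times\overline\Omega)$ vanishing on $\Gamma$. Second,
\begin{equation}\label{e:energy}
\tfrac12\norm{u(t)}^2+\int_0^tD\le\tfrac12\norm{u^0}^2,\qquad
D=\int_\Omega\nu|\nabla u|^2+\ell^2\big(\tfrac13|S|^3+\tfrac23|\Sigma|^{3/2}\big).
\end{equation}
When $\Sigma=|S|S$, this is the usual definition of Leray--Hopf type, and $D=\int\nu|\nabla u|^2+\ell^2|S|^3$ is the rate of dissipation. We allow the larger class because existence in it is immediate: $D$ is convex in $(\nabla u,\Sigma)$, so weak limits of Galerkin approximations belong to it. For $d=2$ the usual monotonicity argument \cite[Chapter 2]{Lions} shows that these limits have $\Sigma=|S|S$. Only Theorem~\ref{T:exact} uses this identity.

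By a classical Euler solution we mean a field $\ub\in C^2([0,T]\times\overline\Omega)$ satisfying
\[
(EE)\qquad \partial_t\ub+\ub\cdot\nabla\ub+\nabla\overline p=0,\quad\dv\ub=0\ \text{ in }\Omega,\qquad \ub\cdot n=0\ \text{ on }\Gamma .
\]

We will use one cutoff repeatedly. Fix a smooth $Z\colon\R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$, and put
\begin{equation}\label{e:cutoff}
\zeta(y)=Z\big(L^{-1}\log(y/\nu)\big),\qquad y_0=\nu e^{L/4},\qquad y_1=\nu e^{L/2}=\delta e^{-L/2}.
\end{equation}
Then $\zeta'$ and $(y\zeta)''$ are supported in $[y_0,y_1]$ and bounded by $C/(Ly)$.

Section~\ref{S:limit} contains the proof of the inviscid limit, on which we comment in Section~\ref{S:remarks}. Section~\ref{S:shear} treats flow between sliding walls, and Section~\ref{S:constant} finds the constant in the friction law. The inequalities used along the way are proved in Section~\ref{S:lemmas}.

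\section{The inviscid limit in a bounded domain}\label{S:limit}

\begin{theorem}\label{T:limit}
Let $\ub$ be a classical solution of $(EE)$ on $[0,T]$. There are constants $C$ and $L_0$, depending only on $\Omega$, $T$, $\ub$, $\kappa_0$, $\kappa$ and $K$, with the following property. If \eqref{e:ell} holds, $L\ge L_0$ and $\norm{u^0-\ub(0)}\le1$, then every weak solution of $(ML)$ satisfies
\[
\sup_{[0,T]}\norm{u-\ub}^2+\int_0^TD\le
C\Big(\norm{u^0-\ub(0)}^2+\norm{\ell}_{L^\infty}^2+\frac1{\log^2(\delta/\nu)}\Big).
\]
In particular, $u\to\ub$ in $L^\infty(0,T;H)$ whenever $u^0\to\ub(0)$ in $H$, $\norm{\ell}_{L^\infty}\to0$ and $\delta/\nu\to\infty$.
\end{theorem}

\begin{proof}
Write $w=u-\ub$ and $\ell_*=\norm{\ell}_{L^\infty}$. By \eqref{e:ell} we have $\delta\le C\ell_*$, and by \eqref{e:energy} we have $\norm{u}\le C$. The quantities $\nu$, $y_1^{1/2}$ and $\nu/y_0$ are all $O(e^{-L/4})$, and hence $O(L^{-2})$.

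\medskip\noindent\textbf{The corrector.}
Near $\Gamma$, let $b(t,x)=\ub(t,\pi(x))$, so that $b\cdot n=0$. Put $M_{ij}=b_in_j-n_ib_j$ and $h(y)=y\zeta(y)$. Define
\[
z=\dv\big(h(\rho)M\big)=h'(\rho)\,b+h(\rho)\dv M ,
\]
where the divergence is taken in the second index. This field is supported in $\{\rho\le y_1\}$ and equals $\ub$ on $\Gamma$. It is divergence-free because $M$ is antisymmetric. Since $h$ and $h'$ are bounded,
\begin{equation}\label{e:z}
\norm{z}+\norm{\partial_tz}\le Cy_1^{1/2},\qquad
\partial_kz_i=h''(\rho)\,n_kb_i+O(1)\mathbf 1_{\{\rho\le y_1\}} .
\end{equation}
The field $v=\ub-z$ is admissible in \eqref{e:weak}. Using $|h''|\le C/(Ly)$ on $[y_0,y_1]$ and $\ell\le\kappa\rho$, we find
\begin{equation}\label{e:v}
\begin{split}
\nu\norm{\nabla v}^2&\le C\nu+\frac{C\nu}{y_0}\le \frac{C}{L^2},\\
\int_\Omega\ell^2|\nabla v|^3&\le C\ell_*^2+\frac C{L^3}\int_{y_0}^{y_1}\frac{dy}y\le C\Big(\ell_*^2+\frac1{L^2}\Big).
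\end{split}
\end{equation}

\medskip\noindent\textbf{The energy of the difference.}
The Euler equations imply that $\norm{\ub}$ is constant and that
\[
(u,\partial_t\ub)+(u\otimes u,\nabla\ub)=(u,w\cdot\nabla\ub)=(w,w\cdot\nabla\ub).
\]
Now write $\frac12\norm w^2=\frac12\norm u^2+\frac12\norm\ub^2-(u,v)-(u,z)$. Then \eqref{e:weak} and \eqref{e:energy} give
\begin{equation}\label{e:rel}
\begin{split}
\tfrac12\norm{w(t)}^2+\int_0^tD\le{}&\tfrac12\norm{w(0)}^2-(u,z)\Big|_0^t
+\int_0^t\big[(u,\partial_tz)-(w,w\cdot\nabla\ub)\big]\\
&+\int_0^t\big[(\nu\nabla u+\ell^2\Sigma,\nabla v)+(u\otimes u,\nabla z)\big].
\end{split}
\end{equation}
By \eqref{e:z}, the terms containing $z$ on the first line are $O(L^{-2})$. Also $|(w,w\cdot\nabla\ub)|\le C\norm w^2$. By Young's inequality and \eqref{e:v},
\[
|(\nu\nabla u+\ell^2\Sigma,\nabla v)|\le\tfrac14D+C(\ell_*^2+L^{-2}).
\]

\medskip\noindent\textbf{The Reynolds stress.}
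Let
\[
R(y)=\int_{\{\rho=y\}}(u\cdot n)(u\cdot b).
\]
By \eqref{e:z} and the coarea formula,
\[
|(u\otimes u,\nabla z)|\le\frac CL\int_{y_0}^{y_1}|R(y)|\frac{dy}y+C\int_{\{\rho<y_1\}}|u|^2 .
\]
We estimate the first term by Corollary~\ref{C:stress}, with $\eps$ small. Since $\int_{\{\rho<s\}}|u|^2\le2\norm w^2+Cs$ for $s\le\delta_\Omega$, we obtain, for $L\ge L_0$,
\[
|(u\otimes u,\nabla z)|\le\tfrac14D+C\big(\norm w^2+\delta^2+L^{-2}\big).
\]

Inserting these bounds in \eqref{e:rel} yields
\[
\norm{w(t)}^2+\int_0^tD\le\norm{w(0)}^2+C(\ell_*^2+L^{-2})+C\int_0^t\norm w^2,
\]
and Gronwall's inequality finishes the proof.
\end{proof}

\section{Remarks}\label{S:remarks}

The corrector built from an antisymmetric matrix and the inequality \eqref{e:rel} are Kato's \cite{Kato}. Logarithmic cutoffs at a wall go back to Hopf \cite{Hopf}, and a logarithmic background profile was combined with a Hardy--Rellich inequality in \cite{DOR} to bound convective heat transport. The step particular to the present problem is the estimate of $R$.

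The weight $\rho^2$ in the eddy dissipation is critical for Hardy's inequality in $L^3$. This is why the corrector costs only $L^{-2}$ in \eqref{e:v}. It is also why the dissipation controls the velocity only with a loss. Integrating from the wall bounds $u$ on the surface $\{\rho=y\}$ by about $(L^2D)^{1/3}$. The resulting bound $L^{4/3}D^{2/3}$ for the Reynolds stress term is useless.

Lemma~\ref{L:flux} replaces this by $L^{-2/3}D^{2/3}$. Because of incompressibility, a mode of tangential wavelength $s$ carries little momentum across heights much less than $s$. Each mode therefore contributes on only a bounded range of $\log y$, and different modes are orthogonal.

Theorem~\ref{T:limit} allows $\ell=\kappa\min(\rho,\delta)$ with $\delta/\nu$ tending to infinity arbitrarily slowly. A mixing length barely larger than the width of Kato's layer is thus enough to force convergence. The proof gives nothing when $\delta/\nu$ stays bounded.

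\section{Flow between sliding walls}\label{S:shear}

From now until Section~\ref{S:lemmas}, $\Omega=\mathbb T^{d-1}\times(0,1)$. The horizontal periods are fixed, and the measure is normalized so that $|\Omega|=1$. We write $y=x_d$, so that $\rho=\min(y,1-y)$, and we allow any $\delta\le\frac12$ in \eqref{e:ell}. The boundary conditions are $u=0$ at $y=0$ and $u=e_1$ at $y=1$. The Reynolds number is $\mathrm{Re}=1/\nu$.

Weak solutions on $[0,\infty)$ are defined as before, except that it is now $w=u-ye_1$ that takes values in $H$ and $V$, and \eqref{e:energy} is replaced by
\begin{equation}\label{e:energy2}
\tfrac12\norm{w(t)}^2+\int_0^tD\le\tfrac12\norm{w(0)}^2+\int_0^t\!\!\int_\Omega\tau,
\qquad\tau=\nu\partial_yu_1+\ell^2\Sigma_{1d}-u_1u_d .
\end{equation}
Let $\av{\cdot}$ denote the average over $0\le t\le T$, and set
\[
\underline{\mathcal E}=\liminf_{T\to\infty}\av D,\qquad\overline{\mathcal E}=\limsup_{T\to\infty}\av D .
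\]
When equality holds in \eqref{e:energy2}, the mean dissipation is also the mean friction on a wall.

\begin{theorem}\label{T:order}
Let $d=2$ or $3$. There are positive constants $c$, $C$ and $L_0$, depending only on $\Omega$, $\kappa_0$, $\kappa$ and $K$, such that if \eqref{e:ell} holds and $L\ge L_0$, then every weak solution satisfies $\overline{\mathcal E}\le CL^{-2}$. If $\delta=\frac12$, as in Prandtl's model, then
\[
\frac c{\log^2\mathrm{Re}}\le\underline{\mathcal E}\le\overline{\mathcal E}\le\frac C{\log^2\mathrm{Re}} .
\]
\end{theorem}

\begin{proof}
\textbf{The upper bound.}
We use a background profile, as in \cite{Hopf,DC}. Let $\beta(y)$ be smooth with $\int_0^1\beta=1$, and let $v=\big(\int_0^y\beta-y\big)e_1$. By \eqref{e:weak},
\[
(w(T)-w(0),v)=\int_0^T\!\!\int_\Omega(1-\beta)\tau .
\]
Combining this with \eqref{e:energy2} and completing the square gives
\begin{equation}\label{e:background}
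\av D\le\av{\int_\Omega\beta\tau}+\frac{\norm{w(0)-v}^2}{2T}.
\end{equation}
Take $\beta=-\zeta'(y)$. As in \eqref{e:v}, we have $\int\nu\beta^2+\ell^2|\beta|^3\le CL^{-2}$. Young's inequality then gives
\[
\Big|\int_\Omega\beta\,(\nu\partial_yu_1+\ell^2\Sigma_{1d})\Big|\le\tfrac14D+CL^{-2}.
\]
Corollary~\ref{C:stress}, applied at the lower wall with $b=e_1$, gives the same bound for $|\int\beta u_1u_d|$. Hence $\overline{\mathcal E}\le CL^{-2}$.

\medskip\noindent\textbf{The lower bound.}
Let $U(y)$ be the horizontal mean of $u_1$. Then $U'$ is the horizontal mean of both $\partial_yu_1$ and $S_{1d}$, and $\int_0^1U'=1$. For any measurable $E\subset(0,1)$, H\"older's inequality on $\{\rho<a\}$ and on $\{\rho>a\}$ gives
\begin{equation}\label{e:holder}
\int_E|U'|\le(2KLD)^{1/2}+\Big(\int_\Omega\ell^2|S|^3\Big)^{1/3}\Big(\int_{E\cap\{\rho>a\}}\frac{dy}\ell\Big)^{2/3}.
\end{equation}
With $E=(0,1)$ and $\delta=\frac12$, this implies
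\[
1\le(2KLD)^{1/2}+(3D)^{1/3}(2L/\kappa_0)^{2/3}.
\]
Thus $D\ge cL^{-2}$ at almost every time.
\end{proof}

\section{The constant in the friction law}\label{S:constant}

For a steady parallel flow the total stress $(\nu+\ell^2U')U'$ is constant. If $\ell=\kappa\rho$, then $U$ is logarithmic outside the sublayers, and the stress is asymptotic to $\kappa^2/(4\log^2\mathrm{Re})$. This is the law of Prandtl and von K\'arm\'an. The conventional value of $\kappa$ is $0.40$ or $0.41$.

For a general solution, the proof of Theorem~\ref{T:order} allows the Reynolds stress to be of the same order as the eddy stress. Whether it affects the leading term depends on the numerical constants
\[
\gamma=\frac{\pi^2}{4\sqrt{360}}=0.1300\ldots,\qquad c_0=2(\sqrt2-1)=0.8284\ldots
\]
We need $c_0\kappa^2>\gamma$, which holds for all $\kappa\ge0.4$.

\begin{theorem}\label{T:exact}
Let $d=2$ and $\kappa\ge0.4$. Assume that \eqref{e:ell} holds with $\delta=\frac12$, and that $\ell=\kappa\rho$ where $\rho\ge\nu L^2$. Then, as $\mathrm{Re}\to\infty$, both $\underline{\mathcal E}$ and $\overline{\mathcal E}$ equal
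\[
\frac{\kappa^2+o(1)}{4\log^2\mathrm{Re}},
\]
uniformly over all weak solutions with $\Sigma=|S|S$.
\end{theorem}

\begin{proof}
Here $D=\int\nu|\nabla u|^2+\ell^2|S|^3$, and $\int_{\{\rho>a\}}dy/\ell\le2L/\kappa+C\log L$. So \eqref{e:holder} with $E=(0,1)$ gives $D\ge(\kappa^2-o(1))/(4L^2)$ at almost every time. This is the lower bound.

For the upper bound we take $T$ so large, depending on $\nu$, the solution and the profile $\beta$ chosen below, that $\av D\le CL^{-2}$ and the last term of \eqref{e:background} is at most $L^{-3}$. By Lemma~\ref{L:korn} and Jensen's inequality,
\begin{equation}\label{e:weighted}
\av{\int_\Omega\rho|\nabla u|^2}\le KL\av D+CL^{1/3}\av D^{2/3}\le\frac CL .
\end{equation}

\medskip\noindent\textbf{The profile.}
Fix $\eta\in(0,\frac14)$. Below, $C$ is independent of $\eta$, and $o(\cdot)$ refers to $\nu\to0$ with $\eta$ fixed. Choose $\Theta\in C_c^\infty(0,1)$ with $0\le\Theta\le1$ and $\Theta=1$ on $[\eta,1-\eta]$. Set
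\[
\theta(y)=\Theta\big(L^{-1}\log(\rho/\nu)\big),\qquad q=\Big(2L\int\Theta\Big)^{-1},\qquad\beta=\frac{q\theta}\rho .
\]
Then $\int_0^1\beta=1$. For some $\sigma>0$ depending on $\Theta$, the support of $\theta$ lies in $\{\nu e^{\sigma L}\le\rho\le e^{-\sigma L}\}$. Hence $\ell=\kappa\rho$ on this support when $\nu$ is small, and $\nu\int\beta^2=o(L^{-2})$. The viscous term in \eqref{e:background} is therefore $o(L^{-2})$, and
\begin{equation}\label{e:main}
\av D\le\av{\int_\Omega\ell^2\beta|S|S_{12}}+\av F+o(L^{-2}),\qquad F=-\int_\Omega\beta u_1u_2 .
\end{equation}
We identify the trace-free matrix $S$ with the vector $(S_{12},S_{11})$, which has the same norm. Put
\[
S_0=(\beta,0),\qquad G=q\int_\Omega\theta\rho\,|S-S_0|^2 .
\]

\medskip\noindent\textbf{$F$ is controlled by $G$.}
Write $u=(\partial_y\psi,-\partial_1\psi)$ with $\psi=\sum_k\psi_k(y)e^{ikx_1}$. For $k\ne0$ the function $\psi_k$ vanishes at both walls. The horizontal mean of $-u_1u_2$ is $\sum_kk\im(\psi_k'\overline{\psi_k})$. The horizontal mean of $|S-S_0|^2$ is at least
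\[
\sum_{k\ne0}\big(4k^2|\psi_k'|^2+|\psi_k''+k^2\psi_k|^2\big).
\]
We treat each half of the channel and each $k\neq0$ separately, in the variable $|k|\rho\in(0,|k|/2)$. Let $\Lambda=\Lambda(\eta)$ be as in Lemma~\ref{L:local}. The oscillation of $\theta$ over $\Lambda^{-1}\le|k|\rho\le\Lambda$ tends to zero with $\nu$, uniformly in $k$. So that lemma applies to all $|k|\ge2\Lambda$ once $\nu$ is small. For the finitely many remaining $k$ we use \eqref{e:tails} instead, since the support of $\theta$ shrinks to the walls. Summing over $k$ gives
\[
F\le\gamma G+\eta q\int_\Omega\rho|\nabla u|^2 .
\]
By \eqref{e:weighted},
\begin{equation}\label{e:FG}
\av F\le\gamma\av G+C\eta L^{-2}.
\end{equation}

\medskip\noindent\textbf{$G$ is controlled by $F$.}
For vectors $A$ and $B$, not both zero, we have $|A-B|\le|A|+|B|$, and so
\begin{align*}
(|A|A-|B|B)\cdot(A-B)&=\tfrac12(|A|+|B|)\big(|A-B|^2+(|A|-|B|)^2\big)\\
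&\ge\frac{|A|^2+|B|^2}{|A|+|B|}\,|A-B|^2\ge c_0|B|\,|A-B|^2 .
\end{align*}
With $A=S$ and $B=S_0$ this reads
\[
c_0\beta|S-S_0|^2\le|S|^3-\beta|S|S_{12}-\beta^2S_{12}+\beta^3 .
\]
Multiply by $\ell^2$, integrate, and use \eqref{e:main}. Since $\ell^2\beta^2=\kappa^2q^2\theta^2$, we obtain
\[
c_0\kappa^2\av G\le\av F+\kappa^2q^2\av{\int_0^1\theta^2(\beta-U')\,dy}+o(L^{-2}).
\]
Both $\beta$ and $U'$ have integral one, so the inner integral is at most $\int_E|U'|$, where $E=\{\theta<1\}$. Moreover $\int_{E\cap\{\rho>a\}}dy/\ell\le4\eta L/\kappa_0$. Hence \eqref{e:holder} gives $\av{\int_E|U'|}\le CL^{-1/2}+C\eta^{2/3}$, and
\begin{equation}\label{e:GF}
c_0\kappa^2\av G\le\av F+\big(C\eta^{2/3}+o(1)\big)L^{-2}.
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Because $c_0\kappa^2>\gamma$, inequalities \eqref{e:FG} and \eqref{e:GF} bound $\av G$, and then $\av F$, by $(C\eta^{2/3}+o(1))L^{-2}$. In \eqref{e:main} we now use $\beta|S|^2\le\frac23|S|^3+\frac13\beta^3$ and $\int\ell^2\beta^3\le\kappa^2q^2$. The result is
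\[
\av D\le\kappa^2q^2+\big(C\eta^{2/3}+o(1)\big)L^{-2}.
\]
Since $q\le(2L(1-2\eta))^{-1}$ and $\eta$ is arbitrary, the theorem follows.
\end{proof}

Lemma~\ref{L:laguerre}, which supplies $\gamma$, is two-dimensional. We have not identified the constant in Theorem~\ref{T:order} when $d=3$.

\section{Weighted inequalities}\label{S:lemmas}

In the first three statements, $\Omega$ is either the bounded domain of Section~\ref{S:intro} or the channel, and $L$ is large.

We use Korn's inequality in the following form (see \cite{DRS}). If $O$ is a bounded Lipschitz domain and $S(u)\in L^3(O)$, then there is a constant antisymmetric matrix $A$ with
\[
\norm{\nabla u-A}_{L^3(O)}\le C\norm{S(u)}_{L^3(O)} .
\]
The constant is uniform over families of domains with a common John constant.

\begin{lemma}\label{L:korn}
Assume \eqref{e:ell}. Then
\[
\int_{\{a<\rho<\delta\}}\rho|\nabla u|^2\le CL^{1/3}\big(D+\delta^2\norm u^3\big)^{2/3}.
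\]
In the channel the term $\delta^2\norm u^3$ can be omitted.
\end{lemma}

\begin{proof}
Korn's inequality holds uniformly on $\Omega_s=\{\rho>s\}$ for $0\le s\le\delta/2$. In the channel we apply it on a period cell. In a bounded domain, integrating $\nabla u-A$ against a fixed bump function gives $|A|\le C(\norm S_{L^3(\Omega_s)}+\norm u)$. In the channel the horizontal derivatives of $u$ have mean zero, and antisymmetry then gives $|A|\le C\norm S_{L^3(\Omega_s)}$. Thus
\[
\int_{\Omega_s}|\nabla u|^3\le C\int_{\Omega_s}|S|^3+C\norm u^3,
\]
without the last term in the channel. Now
\[
\min(\rho,\delta/2)^2\mathbf 1_{\Omega_a}=a^2\mathbf 1_{\Omega_a}+\int_a^{\delta/2}2s\,\mathbf 1_{\Omega_s}\,ds .
\]
Superposing the inequalities accordingly and using \eqref{e:ell}, we find
\[
\int_{\{a<\rho<\delta\}}\rho^2|\nabla u|^3\le C\big(D+\delta^2\norm u^3\big).
\]
The lemma follows from H\"older's inequality, since $\int_{\{a<\rho<\delta\}}\rho^{-1}\le CL$.
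\end{proof}

In the next two statements, if $\Omega$ is the channel, then $\Gamma$ is the lower wall, the layers are those adjacent to it, and $b=e_1$.

\begin{lemma}\label{L:flux}
Let $u\in H^1(\Omega)$ be divergence-free and vanish on $\Gamma$, and let $b\in C^1(\Gamma;\R^d)$. Set
\[
R(y)=\int_{\{\rho=y\}}(u\cdot n)(u\cdot b\circ\pi),\qquad m(y)=\frac{y^2}{y+y_0}.
\]
Then, with $C$ depending only on $\Omega$ and $\norm b_{C^1}$,
\[
\int_{y_0}^{y_1}|R|\frac{dy}y\le C\int_{\{\rho<\delta\}}m(\rho)\big(|\nabla u|^2+|u|^2\big)+\frac C\delta\int_{\{\rho<y_1\}}|u|^2 .
\]
In the channel the term $m|u|^2$ can be omitted.
\end{lemma}

\begin{proof}
Use the coordinates $(\pi,\rho)\in\Gamma\times(0,\delta)$, with $y=\rho$, and let $J$ be their volume factor. Put $W=J\,u\cdot n$ and $\phi=u\cdot b$. Let $X=J\,d\pi(u)$, a vector field tangent to $\Gamma$ that depends on $y$. Then
\[
\partial_yW+\dv_\Gamma X=0,\qquad W|_{y=0}=0,\qquad R=\int_\Gamma W\phi .
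\]
The first derivatives of $W$, $X$ and $\phi$ are bounded by $C(|\nabla u|+|u|)$, and by $C|\nabla u|$ in the channel.

Let $(f_k)$ be a real orthonormal basis of $L^2(\Gamma)$ with $-\Delta_\Gamma f_k=\lambda_k^2f_k$. Let $W_k(y)$ and $\phi_k(y)$ be the coefficients of $W$ and $\phi$, so that $R=\sum W_k\phi_k$. If $\lambda_k=0$, then $W_k\equiv0$. Otherwise
\[
W_k(y)=\lambda_k\int_0^y\xi_k,\qquad\xi_k=\lambda_k^{-1}\int_\Gamma X\cdot\nabla_\Gamma f_k .
\]
For $\lambda_k>0$ set
\[
Q_k=\int_0^\delta m\big[(\xi_k')^2+(\phi_k')^2+\lambda_k^2(\xi_k^2+\phi_k^2+W_k^2)\big]dy .
\]
The fields $\lambda_k^{-1}\nabla_\Gamma f_k$ are orthonormal, and the numbers $-\lambda_k\xi_k$ are the coefficients of $\dv_\Gamma X$. By Bessel's inequality, $\sum Q_k$ is bounded by the first term on the right-hand side of the lemma.

Fix $k$ and drop the index. Where $y\ge\max(y_0,1/\lambda)$ we have $1/y\le2\lambda^2m$. This range therefore contributes at most $Q$ to $\int_{y_0}^{y_1}|W\phi|\,dy/y$.

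The remaining range is empty unless $1/\lambda>y_0$, and it lies in $(0,r)$, where $r=\min(y_1,1/\lambda)$. By Hardy's inequality,
\begin{equation}\label{e:hardy}
\int_0^r|W\phi|\frac{dy}y\le2\lambda\norm\xi_{L^2(0,r)}\norm\phi_{L^2(0,r)}\le\lambda\int_0^r(\xi^2+\phi^2).
\end{equation}
The modes with $\lambda<1/\delta$ thus contribute at most $C\delta^{-1}\int_{\{\rho<y_1\}}|u|^2$ in total.

It remains to treat $y_0<1/\lambda\le\delta$. Apply Hardy's inequality $\int g^2\le4\int y^2(g')^2$ to the product of a function $f$ and a cutoff that equals $1$ on $(0,1/(2\lambda))$ and vanishes at $1/\lambda$. This gives
\[
\int_0^{1/\lambda}f^2\le C\int_0^{1/\lambda}y^2\big((f')^2+\lambda^2f^2\big).
\]
On this interval $y+y_0\le2/\lambda$, so $\lambda y^2\le2m$. Taking $f=\xi$ and $f=\phi$, we see that the right-hand side of \eqref{e:hardy} is at most $CQ$. Summing over $k$ completes the proof.
\end{proof}

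\begin{cor}\label{C:stress}
Assume \eqref{e:ell} in addition. For each $\eps>0$ there are $C_\eps$ and $L_\eps$ such that, for $L\ge L_\eps$,
\[
\frac1L\int_{y_0}^{y_1}|R|\frac{dy}y\le\eps D+C_\eps\Big(\frac1{L^2}+\delta^2\norm u^3+\delta\int_{\{\rho<\delta\}}|u|^2\Big).
\]
In the channel the last two terms can be omitted.
\end{cor}

\begin{proof}
We have $\int_0^{y_1}(\nu+m)^{-1}dy\le e^{L/4}+L/2$ and $y_1/\delta=e^{-L/2}$. Integrating $\partial_yu$ from the wall and using the Cauchy--Schwarz inequality therefore gives
\[
\frac1\delta\int_{\{\rho<y_1\}}|u|^2\le C\int_{\{\rho<\delta\}}(\nu+m)|\nabla u|^2 .
\]
Everywhere $m(\rho)\le\rho$. For $\rho\le a$ and $L$ large, we also have $m(\rho)\le a^2/y_0\le\nu$. By Lemmas~\ref{L:flux} and~\ref{L:korn},
\[
\frac1L\int_{y_0}^{y_1}|R|\frac{dy}y\le\frac{CD}L+CL^{-2/3}\big(D+\delta^2\norm u^3\big)^{2/3}+C\delta\int_{\{\rho<\delta\}}|u|^2 .
\]
Young's inequality gives the result.
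\end{proof}

The last two lemmas concern complex functions $\psi$ on an interval $(0,r)$, $r\le\infty$, with $\psi(0)=0$ and
\[
N(\psi)=\int_0^ry\big(|\psi''|^2+|\psi'|^2+|\psi|^2\big)dy<\infty .
\]
We write
\[
P(\psi)=y^{-1}\im(\psi'\overline\psi),\qquad I(\psi)=y\big(4|\psi'|^2+|\psi''+\psi|^2\big).
\]
By the Cauchy--Schwarz inequality, $|\psi'(y)|^2\le C(1+|\log y|)N(\psi)$ for $y<\min(1,r)$, where $C$ depends only on a lower bound for $r$. The same bound follows for $|\psi(y)/y|^2$. Hence, for small $s$,
\begin{equation}\label{e:tails}
\int_0^s|P(\psi)|\le Cs|\log s|\,N(\psi),\qquad\int_{\{y>1/s\}}|P(\psi)|\le s^2N(\psi).
\end{equation}
These pointwise bounds also show that $\int P(\psi)$ is a continuous quadratic form for the norm $N^{1/2}$.

\begin{lemma}\label{L:laguerre}
If $r=\infty$, then $\big|\int_0^\infty P(\psi)\big|\le\gamma\int_0^\infty I(\psi)$.
\end{lemma}

\begin{proof}
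Let $\omega=\psi-\psi''$. Since $\psi(0)=0$, integration by parts gives $\re\int y\psi''\overline\psi=-\int y|\psi'|^2$. Therefore
\begin{equation}\label{e:norms}
\int I(\psi)=\int y\big(|\psi''|^2+2|\psi'|^2+|\psi|^2\big)=\int y|\omega|^2 .
\end{equation}
Let $\mathcal L_j$ be the Laguerre polynomial of degree $j$ and parameter $1$. The functions
\[
g_k(y)=2k^{-1/2}\mathcal L_{k-1}(2y)e^{-y},\qquad k\ge1,
\]
form an orthonormal basis of $L^2(y\,dy)$. Laguerre's equation and the identity $\mathcal L_k'=-\sum_{j<k}\mathcal L_j$ (see \cite[Chapter 5]{Szego}) give
\[
yg_k-(yg_k)''=2kg_k,\qquad g_k'=-g_k-2\sum_{j<k}(j/k)^{1/2}g_j .
\]
By \eqref{e:norms} and the continuity of $\int P$, we may assume that $\omega=\sum\omega_kg_k$ is a finite sum. Then $\psi=yf$ with $f=\sum\omega_kg_k/(2k)$, and
\[
\int P(\psi)=\im\int yf'\overline f=-\frac12\sum_{j<k}j^{-1/2}k^{-3/2}\im(\omega_k\overline{\omega_j}).
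\]
By Lagrange's identity,
\[
\sum_{j<k}\big(\im(\omega_k\overline{\omega_j})\big)^2\le\sum_k(\re\omega_k)^2\sum_k(\im\omega_k)^2\le\frac14\Big(\sum_k|\omega_k|^2\Big)^2 .
\]
The Cauchy--Schwarz inequality and Euler's sum $\sum_{j<k}j^{-1}k^{-3}=\pi^4/360$ now give the lemma.
\end{proof}

\begin{lemma}\label{L:local}
For each $\eta>0$ there is $\Lambda>1$ with the following property. If $r\ge\Lambda$, and $\theta\colon(0,r)\to[0,1]$ is measurable with oscillation at most $1/\Lambda$ on $(1/\Lambda,\Lambda)$, then
\[
\Big|\int_0^r\theta P(\psi)\Big|\le\gamma\int_0^r\theta I(\psi)+\eta N(\psi).
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(r_j,\theta_j,\psi_j)$ with $\Lambda=j$ and $N(\psi_j)=1$. After passing to a subsequence, $\theta_j$ tends to a constant $\theta_*$ locally uniformly on $(0,\infty)$. We may also assume that $\psi_j\to\psi$ weakly in $H^2_{\mathrm{loc}}$ and strongly in $C^1_{\mathrm{loc}}$. Then $N(\psi)\le1$, and the uniform bound on $|\psi_j(y)/y|$ shows that $\psi(0)=0$. By \eqref{e:tails} and weak lower semicontinuity,
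\[
\int\theta_jP(\psi_j)\to\theta_*\int P(\psi),\qquad\liminf_j\int\theta_jI(\psi_j)\ge\theta_*\int I(\psi).
\]
It follows that $\theta_*|\int P(\psi)|\ge\gamma\theta_*\int I(\psi)+\eta$, which contradicts Lemma~\ref{L:laguerre}.
\end{proof}

\end{document}
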